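\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}

\title{The defective Hadwiger theorem by one edge count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edwards, Kang, Kim, Oum and Seymour showed that the vertices of a graph with no $K_{t+1}$ minor can be divided into $t$ sets, each inducing a subgraph whose maximum degree is bounded in terms of $t$. We give a proof that needs neither a theorem on the density of such graphs nor a decomposition of them. It contracts the graph to a point, one edge at a time, and counts the edges that disappear.
\end{abstract}

\section{Introduction}

Graphs here are finite and simple, so parallel edges created by a contraction are merged. We write $G|X$ for the subgraph of $G$ induced on $X$, and $\Delta(G)$ for the maximum degree of $G$ (zero if $G$ is null).

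Hadwiger~\cite{hadwiger} conjectured that every graph with no $K_{t+1}$ minor is $t$-colourable. A counterexample was recently announced~\cite{openai}. Nevertheless $t$ colours suffice if each vertex may share its colour with a bounded number of its neighbours, by the following theorem of Edwards, Kang, Kim, Oum and Seymour~\cite{EKKOS}:

\begin{thm}\label{main}
For each integer $t\ge 0$ there exists $s$ with the following property. Every graph $G$ with no $K_{t+1}$ minor has a vertex-partition into $t$ sets $X_1,\ldots,X_t$ (possibly empty) with $\Delta(G|X_i)\le s$ for all $i$.
\end{thm}

They also showed that $t-1$ sets are not enough, whatever the value of $s$. The aim of this note is a simpler proof of \ref{main}.

There are two standard proofs. That of~\cite{EKKOS} quotes the Kostochka--Thomason bound on the number of edges, derives from it a second bound concerning stable sets, and compares the two to find a vertex or edge that can be deleted. That of van den Heuvel and Wood~\cite{HW} is self-contained. It first bounds the degrees in a minimal connected induced subgraph containing given vertices. It then partitions the graph into such subgraphs, maintaining that the parts adjacent to any component of the remainder are pairwise adjacent, and finally it colours the parts greedily.

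We keep the easy deletion step of~\cite{EKKOS}, and replace everything before it, including the Kostochka--Thomason theorem, by a single count. No auxiliary structure has to be built or maintained. The price is a larger constant: we obtain $s=t!-1$, where \cite{EKKOS} gives $O(t^2\log t)$ and \cite{HW} gives $t-1$.

The count is a weighted form of Mader's argument~\cite{mader} that large average degree forces a large complete minor; the idea of contracting edges and applying induction to a neighbourhood is his. Unequal weights have also been used before. Thomason~\cite{thomason} proved a bound of the form $(t-1)|A|+c|B|$ for the number of edges of a graph with bipartition $(A,B)$ and no $K_{t,m}$ minor. Gir\~ao, Norin, Tamitegama and Tan~\cite[section~4]{GNTT} extended \ref{main} to dominating models, using an induction on $t$ that, like ours, grows a connected set and has factorial constants. The observation here is that Mader's argument, run with two weights on the whole graph, gives by itself all that \ref{main} needs.

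\section{The proof}

There is one lemma.

\begin{thm}\label{count}
Let $t\ge 1$ be an integer, let $G$ be a non-null graph, and let $A\subseteq V(G)$ be stable. If every vertex in $A$ has degree at least $t$, and every other vertex has degree at least $t!$, then $G$ has a $K_{t+1}$ minor.
\end{thm}

\Proof
We use induction on $t$. When $t=1$, $G$ has an edge, as required. So let $t\ge 2$, and suppose that $G$ has no $K_{t+1}$ minor; passing to a component, we may take $G$ connected. Put $w(v)=t-1$ for $v\in A$, and $w(v)=(t-1)!$ for $v\notin A$.

Fix a vertex $x$, and contract the other vertices into $x$ one by one, as follows. At each step the current neighbours of $x$ induce a non-null subgraph $H$ of $G$ with no $K_t$ minor. By the inductive hypothesis, applied to $H$ and $A\cap V(H)$, some vertex $v$ of $H$ has $\deg_H(v)<w(v)$. Contract $xv$; the number of edges drops by $1+\deg_H(v)\le w(v)$. At the end no edges are left, and so
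\[
|E(G)|\le \sum_{v\ne x}w(v)<\sum_{v\in V(G)}w(v).
\]

Now let each edge of $G$ give $(t-1)/t$ to each of its ends in $A$, and $1/t$ to each of its ends not in $A$. No edge gives more than $1$ in total, since $A$ is stable and $t\ge 2$; and by the degree hypothesis, every vertex $v$ receives at least $w(v)$. Hence $\sum_{v\in V(G)}w(v)\le |E(G)|$, a contradiction. This proves~\ref{count}.~\bbox

It remains to deduce \ref{main}, with an explicit constant. This step is the deletion argument of~\cite{EKKOS}; see~\cite{OOW} for its earlier history.

\begin{thm}\label{explicit}
Let $t\ge 0$ be an integer. Every graph $G$ with no $K_{t+1}$ minor can be coloured with $t$ colours so that each vertex has fewer than $t!$ neighbours of its own colour.
\end{thm}

\Proof
Take a counterexample $G$ that is minimal under taking subgraphs. It is non-null, so $t\ge 1$. Every vertex $v$ has degree at least $t$, since otherwise we could colour $G\setminus v$ and give $v$ a colour missing from its neighbours. The set $A$ of vertices of degree less than $t!$ is stable, because if an edge $e$ had both ends in $A$, a suitable colouring of $G\setminus e$ would also be suitable for $G$. But then $G$ has a $K_{t+1}$ minor by \ref{count}, a contradiction. This proves \ref{explicit}, and the colour classes give the partition required in~\ref{main}.~\bbox

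\section{Remarks}

The same proof gives somewhat more. First, \ref{explicit} holds when each vertex must take its colour from its own list of $t$ colours, because a vertex with fewer than $t$ neighbours still has a colour available. (This is also true of the proof in~\cite{EKKOS}.)

Second, a {\em dominating $K_t$-model}, a notion due to Illingworth and Wood (see~\cite{GNTT}), is a sequence $T_1,\ldots,T_t$ of disjoint non-null connected subgraphs such that, whenever $i<j$, every vertex of $T_j$ has a neighbour in $T_i$. In the proof of \ref{count}, the vertex $x$ and the vertices contracted into it induce a connected subgraph $T$ of $G$, in which every vertex of $H$ has a neighbour. Putting $T$ in front of a dominating $K_t$-model in $H$ yields a dominating $K_{t+1}$-model in $G$. Thus \ref{count} and \ref{explicit} remain true with ``dominating $K_{t+1}$-model'' in place of ``$K_{t+1}$ minor'', and we recover the extension of \ref{main} proved in~\cite{GNTT}.

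Third, we may change the excluded minor. Let $J_{t,m}$ be obtained from $K_{t,m}$ by making its side of size $t$ a clique, so that $J_{t,1}=K_{t+1}$. Ossona de Mendez, Oum and Wood~\cite{OOW} proved the following with a different bound on the degrees; the bound here is linear in $m$.

\begin{thm}\label{bip}
Let $t,m\ge 1$ be integers, let $G$ have no $J_{t,m}$ minor, and give each vertex of $G$ a list of $t$ colours. Then $G$ can be coloured from these lists so that each vertex has fewer than $m\cdot t!$ neighbours of its own colour.
\end{thm}

\Proof
Throughout section~2, replace $K_{t+1}$ and $K_t$ by $J_{t,m}$ and $J_{t-1,m}$, and multiply each factorial by $m$. Adding a vertex adjacent to all of $J_{t-1,m}$ produces $J_{t,m}$, so only the case $t=1$ of \ref{count} needs to be checked again. There $G$ has an edge, and some end of it lies outside $A$. That end has degree at least $m$, so $G$ contains $J_{1,m}$. This proves~\ref{bip}.~\bbox

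\end{document}
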